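\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Pol}{\mathit{Pol}}
\newcommand{\BPol}{\mathit{BPol}}
\newcommand{\run}[1]{\xrightarrow{\,#1\,}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the polynomial time reductions for separation by alternation-free first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gs$ be a Boolean algebra of group languages closed under quotients. The classes $\BPol(\Gs)$ and $\BPol(\Gs^+)$ correspond to first-order logic without quantifier alternation, with the order, predicates taken from $\Gs$ and, for the second class, the successor. Place and Zeitoun proved that separation for both classes reduces in polynomial time to separation for $\Gs$, by a greatest fixpoint computation on quadruples of states.

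We give a short, self-contained proof of these reductions and of the fixpoint characterizations behind them. One argument covers both classes. In one direction, it iterates a substitution on words. In the other, it erases loops from a run, chooses a factorization of maximal weight, and applies the pigeonhole principle to five runs.
\end{abstract}

\section{Introduction}

A standard way to study a class $\Cs$ of regular languages is through its \emph{separation problem}: given two automata, decide whether some language of $\Cs$ includes the language of the first and avoids that of the second. To justify an algorithm for this problem, one has to explain which words the class fails to tell apart. The correctness proof therefore matters as much as the algorithm, and this paper is about such a proof.

The classes in question come from $\Bs\Sigma_1$, the Boolean combinations of existential first-order sentences on words. They can be described without logic by the operator $\BPol$, which maps a class $\Cs$ to the Boolean algebra generated by the products $L_0a_1L_1\cdots a_nL_n$ of letters $a_i$ and languages $L_i\in\Cs$. The input is either a class $\Gs$ of group languages or its extension $\Gs^+$ by the language $\{\eps\}$. On the logical side, $\Gs$ supplies unary predicates, such as the modular ones, and passing to $\Gs^+$ adds the successor to the order~\cite{Thomas,PZgeneric,PZ22}.

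\head{State of the art.}
The trivial class $\Gs$ gives the piecewise testable languages~\cite{Simon} and the languages of dot-depth one~\cite{Knast}. For the former, separation was shown to be in polynomial time in~\cite{CMM,PRZ}. Zetzsche~\cite{Zetzsche} obtained decidability with modular predicates, and Place and Zeitoun~\cite{PZ19} did so for $\BPol(\Gs)$ whenever $\Gs$-separation is decidable. The same authors then gave polynomial time Turing reductions from $\BPol(\Gs)$- and $\BPol(\Gs^+)$-separation to $\Gs$-separation~\cite{PZ22}. We know of no other proof of these reductions. In particular, the recent article~\cite{PZ26} concerns membership and relies on earlier work for separation.

The proof in~\cite{PZ22} uses the closure properties of polynomial closure, a theory of separation for tuples of languages, a concatenation principle for covers, and a generalization of Higman's lemma. For $\Gs^+$, it adds an encoding of words over an alphabet built from idempotents of the transition monoid, and then goes through both directions a second time.

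\head{Contributions.}
We reprove both reductions, under the same hypotheses, together with the two fixpoint theorems of~\cite{PZ22}. Of the tools just listed, we keep only a form of the concatenation principle, which we prove in one paragraph. Three observations account for the saving.
\begin{itemize}
\item A fixpoint defines a \emph{substitution}. Iterating it yields an increasing sequence of words that alternates between the two languages. This replaces tuple separation.
\item For the converse, it suffices to analyze \emph{one pair} of equivalent words. Erasing loops from a run on one of them gives a pattern of bounded size. This replaces the well quasi-order and the inductive construction of covers.
\item The successor calls for a word that loops at five states at once. We look for it \emph{last}, when the runs are already known, and it then comes from the pigeonhole principle in $Q^5$. This replaces the idempotents and the encoding, and makes $\Gs$ the degenerate case in which the loop is empty.
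\end{itemize}

\head{Important remark.}
The theorem, the fixpoint operator and the notion of controlled separation are due to Place and Zeitoun~\cite{PZ22}. Proposition~\ref{prop:common} is a version for words of their concatenation principle~\cite[Lemma~3.6]{PZ21}. Its proof combines an extremal form of their argument with the usual way of intersecting marked products, a closure property first shown by Arfi~\cite{Arfi}. Alternating sequences as witnesses of inseparability appear in~\cite{Stern,CMM}. The preorders we use are variants of Simon's~\cite{Simon}, and the inequality in Lemma~\ref{lem:basic} is the known one for $\Pol(\Gs)$ and $\Pol(\Gs^+)$, see~\cite{PZlevel}. None of these results is assumed below. The only outside fact needed for the reductions is the basic theory of the syntactic monoid.

\head{Organization of the paper.}
Section~\ref{sec:prelims} defines the classes and the preorders on words attached to them. Section~\ref{sec:sep} expresses separation through these preorders. Section~\ref{sec:algo} states and proves the main theorem.

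\section{Preliminaries}\label{sec:prelims}

\subsection{Words, regular languages and classes}

Throughout, $A$ is a finite alphabet, $\eps$ is the empty word and $A^+=A^*\setminus\{\eps\}$.

\head{Regular languages.}
We write an NFA as $\As=(Q,\delta)$ with $\delta\subseteq Q\times A\times Q$, and specify initial and final states separately. For $I,F\subseteq Q$, the language $L_\As(I,F)$ consists of the labels of the runs from $I$ to $F$. We write $q\run{w}r$ for $w\in L_\As(q,r)$, and say that $w$ \emph{loops} at $q$ if $q\run{w}q$. Only the auxiliary automata of Section~\ref{sec:algo} have $\eps$-transitions.

\head{Group languages.}
A \emph{group prevariety} is a Boolean algebra $\Gs$ of languages over $A$, closed under left and right quotients by words, each of whose members is recognized by a morphism into a finite group. Its \emph{well-suited extension} is
\[
\Gs^+=\{L\cap A^+\mid L\in\Gs\}\cup\{L\cup\{\eps\}\mid L\in\Gs\}.
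\]
A \emph{$\Gs$-morphism} is a morphism $\eta:A^*\to G$ into a finite group such that $\eta^{-1}(g)\in\Gs$ for all $g\in G$. Its \emph{kernel} is $N_\eta=\eta^{-1}(1_G)$. The kernel belongs to $\Gs$ and contains $\eps$. It is included in every language that contains $\eps$ and is recognized by $\eta$.

\begin{lemma}\label{lem:morph}
Any finitely many languages of a group prevariety $\Gs$ are recognized by a single $\Gs$-morphism.
\end{lemma}

\begin{proof}
The syntactic monoid of $L\in\Gs$ is a quotient of a submonoid of a finite group, so it is a group. The syntactic classes are finite Boolean combinations of quotients of $L$, so they belong to $\Gs$. Finally, a direct product of $\Gs$-morphisms is a $\Gs$-morphism, as $\Gs$ is closed under intersection.
\end{proof}

\subsection{Polynomial and Boolean closure}

For a class $\Cs$, the finite unions of \emph{marked products} $L_0a_1L_1\cdots a_nL_n$, with $n\geq0$, $a_i\in A$ and $L_i\in\Cs$, form the class $\Pol(\Cs)$. The Boolean algebra it generates is $\BPol(\Cs)$.

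\head{Key examples.}
The usual group prevarieties are $\mathrm{ST}=\{\emptyset,A^*\}$, the class $\mathrm{MOD}$ of languages defined by the length modulo an integer, the class $\mathrm{AMT}$ of languages recognized by finite commutative groups, and the class $\mathrm{GR}$ of all group languages. The piecewise testable languages are $\BPol(\mathrm{ST})$, and dot-depth one is $\BPol(\mathrm{ST}^+)$.

\head{Preorders.}
From now on, $\Gs$ is a group prevariety and $\Cs$ is either $\Gs$ or $\Gs^+$. We define a language $Z$ and, for each $\Gs$-morphism $\eta$, a congruence $\equiv_\eta$ on $A^*$:
\[
\begin{array}{lll}
\text{if }\Cs=\Gs: & Z=\{\eps\}, & x\equiv_\eta y \text{ when } \eta(x)=\eta(y);\\[2pt]
\text{if }\Cs=\Gs^+: & Z=A^+, & x\equiv_\eta y \text{ when } \eta(x)=\eta(y) \text{ and } (x=\eps\Leftrightarrow y=\eps).
\end{array}
\]
In both cases, $\equiv_\eta$ has finitely many classes and they belong to $\Cs$.

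A \emph{scale} is a pair $\lambda=(\eta,k)$ of a $\Gs$-morphism and a natural number. A \emph{$\lambda$-monomial} is a product $L_0a_1L_1\cdots a_nL_n$ in which $n\leq k$ and each $L_i$ is an $\equiv_\eta$-class. There are finitely many of them. We write $u\preceq_\lambda v$ if every $\lambda$-monomial containing $u$ contains $v$, and $u\sim_\lambda v$ if $u\preceq_\lambda v\preceq_\lambda u$. Thus $\sim_\lambda$ has finite index, and $u\preceq_\lambda v$ implies $u\equiv_\eta v$ (take $n=0$).

We mostly use the following rephrasing. Marking $n$ positions of $u$ leaves $n+1$ possibly empty factors before, between and after them, which we call \emph{gaps}. Then $u\preceq_\lambda v$ says that, for every marking of at most $k$ positions of $u$, one can obtain $v$ by replacing each gap with an $\equiv_\eta$-equivalent word.

A scale $\lambda'=(\eta',k')$ \emph{refines} $\lambda=(\eta,k)$ if $k'\geq k$ and $\eta'$ recognizes every language $\eta^{-1}(g)$. In that case $N_{\eta'}\subseteq N_\eta$, and $u\preceq_{\lambda'}v$ implies $u\preceq_\lambda v$. By Lemma~\ref{lem:morph}, any finitely many scales have a common refinement.

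\head{Properties.}
We need two facts about these preorders.

\begin{lemma}\label{lem:basic}
Let $\lambda=(\eta,k)$ be a scale, with $\eta:A^*\to G$.
\begin{enumerate}
\item The relations $\preceq_\lambda$ and $\sim_\lambda$ are compatible with concatenation.
\item If $z\in Z$ and $e=z^{(k+1)|G|}$, then $e\in N_\eta$ and $e\preceq_\lambda ehe$ for every $h\in N_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\preceq_\lambda v$ and $u'\preceq_\lambda v'$, and mark at most $k$ positions of $uu'$. Perform the replacements that turn $u$ into $v$ and $u'$ into $v'$. The gap spanning the boundary is also replaced with an equivalent word, since $\equiv_\eta$ is a congruence. Hence $uu'\preceq_\lambda vv'$.

For the second assertion, let $y=z^{|G|}\in N_\eta$ and mark at most $k$ positions of $e=y^{k+1}$. Some copy of $y$ carries no mark, say the middle one in $e=y^i\,y\,y^{k-i}$. Replacing it with $y^{k+1-i}hy^{i+1}$ produces $ehe$. This replacement is $\equiv_\eta$-equivalent to $y$, because both words lie in $N_\eta$, and both are nonempty if $\Cs=\Gs^+$.
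\end{proof}

The second fact is that two words which are equivalent at a fine enough scale can be cut along a given monomial into equivalent pieces.

\begin{proposition}\label{prop:common}
For every scale $\lambda=(\eta,k)$ and every $\ell\in\mathbb N$, there is $k'\in\mathbb N$ with the following property. If $u\sim_{\eta,k'}v$ and $u$ belongs to an $(\eta,\ell)$-monomial $L_0a_1L_1\cdots a_nL_n$, then there are $x_i,y_i\in L_i$ such that
\[
u=x_0a_1x_1\cdots a_nx_n,\qquad v=y_0a_1y_1\cdots a_ny_n,\qquad x_i\sim_\lambda y_i\ \text{ for all } i.
\]
\end{proposition}

\begin{proof}
Let $c$ be the number of $\lambda$-monomials and $k'=\ell+(\ell+1)ck$. The \emph{weight} of a word is the number of $\lambda$-monomials containing it. Among all factorizations $x_0a_1x_1\cdots a_nx_n$ of $u$ \emph{or of $v$} with $x_i\in L_i$, choose one that maximizes the sum of the weights of the $x_i$. By symmetry, we may assume that it is a factorization of $u$. Mark the letters $a_1,\dots,a_n$. In addition, for each $i$ and each $\lambda$-monomial containing $x_i$, mark at most $k$ positions of $x_i$ that witness this membership. At most $k'$ positions are marked in total, so $v$ is obtained by replacing the gaps with $\equiv_\eta$-equivalent words. This turns each $x_i$ into a word $y_i$, with $v=y_0a_1y_1\cdots a_ny_n$. As $\equiv_\eta$ is a congruence, $y_i$ belongs to $L_i$ and to every $\lambda$-monomial containing $x_i$. By maximality, it belongs to no other $\lambda$-monomial. Hence $x_i\sim_\lambda y_i$.
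\end{proof}

\section{Separation framework}\label{sec:sep}

\subsection{The separation problem}

For a class $\mathcal D$, a language $L_0$ is \emph{$\mathcal D$-separable} from $L_1$ if some $K\in\mathcal D$ includes $L_0$ and is disjoint from $L_1$. In the \emph{$\mathcal D$-separation problem}, $L_0$ and $L_1$ are given by NFAs and one has to decide whether such a $K$ exists.

\begin{lemma}\label{lem:sep}
A language $L_0$ is not $\BPol(\Cs)$-separable from $L_1$ if and only if, for every scale $\lambda$, there are $u\in L_0$ and $v\in L_1$ with $u\sim_\lambda v$.
\end{lemma}

\begin{proof}
Each $\sim_\lambda$-class is a Boolean combination of $\lambda$-monomials, so it lies in $\BPol(\Cs)$. If some $\lambda$ admits no pair $u,v$ as stated, the union of the classes meeting $L_0$ is therefore a separator. Conversely, a separator $K\in\BPol(\Cs)$ is a Boolean combination of finitely many marked products. By Lemma~\ref{lem:morph}, there is $\eta$ such that all their factors are unions of $\equiv_\eta$-classes. For $k$ large enough, these products are unions of $(\eta,k)$-monomials. Then $K$ is a union of $\sim_{\eta,k}$-classes, which rules out a pair $u,v$ at this scale.
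\end{proof}

\subsection{Controlled separation}

Let $\As=(Q,\delta)$ be an NFA. The object computed by the algorithm is the set $J\subseteq Q^4$ of all $(q,r,s,t)$ such that, for every $H\in\Gs$ containing $\eps$,
\[
L_\As(q,r)\cap H\ \text{ is not $\BPol(\Cs)$-separable from }\ L_\As(s,t)\cap H.
\]
In~\cite{PZ22}, these are the inseparable quadruples \emph{under $\Gs$-control}, and $J$ is written $\mathcal I_{\BPol(\Cs)}[\Gs,\As]$. We approximate it at each scale $\lambda=(\eta,k)$ by
\[
J_\lambda=\{(q,r,s,t)\mid \text{there are } u,v\in N_\eta \text{ with } q\run{u}r,\ s\run{v}t \text{ and } u\sim_\lambda v\}.
\]
This set is \emph{symmetric}, that is, invariant under $(q,r,s,t)\mapsto(s,t,q,r)$. It can only shrink when $\lambda$ is refined.

\begin{lemma}\label{lem:control}
We have $J=\bigcap_\lambda J_\lambda$. Moreover, there is a scale all of whose refinements $\lambda$ satisfy $J_\lambda=J$.
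\end{lemma}

\begin{proof}
Taking $H=N_\eta$ and applying Lemma~\ref{lem:sep} gives $J\subseteq J_{\eta,k}$. Conversely, let $(q,r,s,t)$ lie in every $J_\lambda$, and let $H\in\Gs$ contain $\eps$. Any scale has a refinement $(\eta,k)$ such that $\eta$ recognizes $H$, so that $N_\eta\subseteq H$. Hence, at any scale, there are equivalent words in $L_\As(q,r)\cap H$ and $L_\As(s,t)\cap H$, and Lemma~\ref{lem:sep} gives $(q,r,s,t)\in J$. Finally, since $Q^4$ is finite, $J$ is the intersection of finitely many sets $J_\lambda$. A common refinement of these scales proves the last assertion.
\end{proof}

\section{Separation algorithms for $\BPol(\Gs)$ and $\BPol(\Gs^+)$}\label{sec:algo}

\subsection{Statements}

Let $\As=(Q,\delta)$ be an NFA. Each $S\subseteq Q^4$ determines an automaton $\Bs_S$ with state set $Q^3$, whose three components we call \emph{tracks}. It has two kinds of transitions.
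\begin{itemize}
\item For $a\in A$, there is a transition $(p,s,q)\run{a}(p',s',q')$ when $(p,a,p')$, $(s,a,s')$ and $(q,a,q')$ belong to $\delta$.
\item There is a \emph{jump} $(p,s,q)\run{\eps}(p,t,r)$ when $(s,t,q,r)\in S$ and some word $z\in Z$ loops at each of the five states $p,s,t,q,r$.
\end{itemize}
For $\Cs=\Gs$, the condition on $z$ always holds. We let
\[
W_S(q,r,s,t)=L_{\Bs_S}\big((q,s,q),(r,t,r)\big),
\]
and define $\tau(S)$ as the set of all $(q,r,s,t)\in Q^4$ such that
\[
\{\eps\}\ \text{ is $\Gs$-separable neither from }\ W_S(q,r,s,t)\ \text{ nor from }\ W_S(s,t,q,r).
\]
Enlarging $S$ only adds transitions to $\Bs_S$, so $\tau$ is monotone. It is the operator $\tau_{\As,\Gs}$ of~\cite{PZ22} when $\Cs=\Gs$, and the operator $\tau^+_{\As,\Gs}$ when $\Cs=\Gs^+$. Thus, the first assertion below comprises both main theorems of that paper.

\begin{theorem}\label{thm:main}
Let $\Gs$ be a group prevariety, let $\Cs\in\{\Gs,\Gs^+\}$ and let $\As=(Q,\delta)$ be an NFA.
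\begin{enumerate}
\item The set $J$ is the greatest fixpoint of $\tau$.
\item For $I_0,F_0,I_1,F_1\subseteq Q$, the language $L_\As(I_0,F_0)$ is not $\BPol(\Cs)$-separable from $L_\As(I_1,F_1)$ if and only if $W_J(\sigma)\neq\emptyset$ for some $\sigma\in I_0\times F_0\times I_1\times F_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:red}
For every group prevariety $\Gs$, both $\BPol(\Gs)$-separation and $\BPol(\Gs^+)$-separation can be decided in polynomial time with an oracle for $\Gs$-separation.
\end{corollary}

\begin{proof}
Let $\As$ be the disjoint union of the two input automata. The sequence $S_0=Q^4$, $S_{i+1}=\tau(S_i)$ decreases, and each term includes every fixpoint. So it reaches $J$ within $|Q|^4$ steps. Each step builds $\Bs_{S_i}$, eliminates its $\eps$-transitions and makes $|Q|^4$ oracle calls. This takes polynomial time, since the existence of a common nonempty loop is a reachability question in the product of five copies of $\As$. The second assertion of the theorem then leaves a reachability question in $\Bs_J$.
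\end{proof}

Separation is trivial for $\mathrm{ST}$. For inputs given by NFAs, it is in P for $\mathrm{MOD}$ and $\mathrm{GR}$, and in co-NP for $\mathrm{AMT}$~\cite{PZgroup}. We thus recover the upper bounds of~\cite{PZ22} for $\BPol(\Gs)$ and $\BPol(\Gs^+)$, namely P in the first three cases and co-NP in the last. For co-NP, a certificate of inseparability consists of a set $S$, certificates for the queries showing $S\subseteq\tau(S)$, and a run of $\Bs_S$ as in the second assertion. This is correct because any such $S$ is included in $J$, and $J$ is one of them.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has one part for each direction.

\head{First part: if $S\subseteq\tau(S)$, then $S\subseteq J$.}
Fix a scale $\lambda=(\eta,k)$, with $\eta:A^*\to G$. By Lemma~\ref{lem:control}, it suffices to show that $S\subseteq J_\lambda$.

Let $\sigma=(q,r,s,t)\in S$. Since $\sigma\in\tau(S)$, the kernel $N_\eta$ meets $W_S(\sigma)$. Fix a run of $\Bs_S$ from $(q,s,q)$ to $(r,t,r)$ whose label is in $N_\eta$. Its jumps cut the label as $w_0w_1\cdots w_n$. The $i$-th jump has the form
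\[
(p_i,s_i,q_i)\run{\eps}(p_i,t_i,r_i),\qquad\text{where }\sigma_i=(s_i,t_i,q_i,r_i)\in S,
\]
and some $z_i\in Z$ loops at its five states. So does $e_i=z_i^{(k+1)|G|}$. Having made these choices for every $\sigma\in S$, we define words $f_j(\sigma)$ by a simultaneous induction:
\begin{align*}
f_0(\sigma)&=w_0\;e_1\;w_1\cdots e_n\;w_n,\\
f_{j+1}(\sigma)&=w_0\;\big(e_1f_j(\sigma_1)e_1\big)\;w_1\cdots\big(e_nf_j(\sigma_n)e_n\big)\;w_n.
\end{align*}

\begin{lemma}\label{lem:chain}
For all $j\in\mathbb N$ and $\sigma=(q,r,s,t)\in S$:
\begin{enumerate}
\item $f_j(\sigma)\in N_\eta$;
\item $f_j(\sigma)\preceq_\lambda f_{j+1}(\sigma)$;
\item $q\run{f_j(\sigma)}r$ if $j$ is even, and $s\run{f_j(\sigma)}t$ if $j$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion is proved by induction on $j$. The first holds because $f_j(\sigma)$ is obtained from $w_0\cdots w_n\in N_\eta$ by inserting words of $N_\eta$. For the second, Lemma~\ref{lem:basic} gives $e_i\preceq_\lambda e_if_0(\sigma_i)e_i$. Compatibility with concatenation then yields both the case $j=0$ and the inductive step.

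For the third, the first track shows that $q\run{f_0(\sigma)}r$, since $e_i$ loops at $p_i$. If $j$ is even, then by induction $e_if_j(\sigma_i)e_i$ labels a run from $s_i$ to $t_i$. These runs bridge the jumps on the second track, so $s\run{f_{j+1}(\sigma)}t$. If $j$ is odd, $e_if_j(\sigma_i)e_i$ labels a run from $q_i$ to $r_i$, and the third track gives $q\run{f_{j+1}(\sigma)}r$.
\end{proof}

There are finitely many $\lambda$-monomials, so the increasing sequence $(f_j(\sigma))_j$ satisfies $f_j(\sigma)\sim_\lambda f_{j+1}(\sigma)$ for some $j$. Both words are in $N_\eta$, one in $L_\As(q,r)$ and the other in $L_\As(s,t)$. Hence $\sigma\in J_\lambda$, which ends the first part.

\head{Second part: from equivalent words to runs.}
The rest of the theorem follows from one statement.

\begin{proposition}\label{prop:run}
For every scale $\lambda=(\eta,k)$, there is $k'\in\mathbb N$ with the following property. If $q\run{u}r$, $s\run{v}t$ and $u\sim_{\eta,k'}v$, then $W_{J_\lambda}(q,r,s,t)$ contains a word $w$ with $\eta(w)=\eta(u)$.
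\end{proposition}

Let us first deduce the theorem. Let $\sigma\in J$, and let $H\in\Gs$ contain $\eps$. By Lemmas~\ref{lem:morph} and~\ref{lem:control}, there is a scale $\lambda=(\eta,k)$ with $J_\lambda=J$ and $N_\eta\subseteq H$. Take $k'$ as in the proposition. Since $\sigma\in J_{\eta,k'}$, the proposition applies to two words of $N_\eta$ and gives $w\in W_J(\sigma)\cap N_\eta$. Thus every such $H$ meets $W_J(\sigma)$. As $J$ is symmetric, this shows that $J\subseteq\tau(J)$. Monotonicity gives $\tau(J)\subseteq\tau(\tau(J))$, so $\tau(J)\subseteq J$ by the first part. Hence $J$ is a fixpoint, and the first part also shows that it is the greatest one.

For the second assertion, suppose that the two languages are not separable. Take $\lambda=(\eta,k)$ with $J_\lambda=J$, and $k'$ as in the proposition. Lemma~\ref{lem:sep} gives $u\in L_\As(I_0,F_0)$ and $v\in L_\As(I_1,F_1)$ with $u\sim_{\eta,k'}v$. The endpoints of their runs form a quadruple $\sigma\in I_0\times F_0\times I_1\times F_1$ with $W_J(\sigma)\neq\emptyset$. Conversely, consider a run of $\Bs_J$ from $(q,s,q)$ to $(r,t,r)$ and any scale $\lambda$. Since $J\subseteq J_\lambda$, each jump can be bridged on the second and third tracks by two $\sim_\lambda$-equivalent words. By Lemma~\ref{lem:basic}, the resulting words of $L_\As(s,t)$ and $L_\As(q,r)$ are $\sim_\lambda$-equivalent. By Lemma~\ref{lem:sep}, these languages are not separable, and neither are any languages that include them.

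\medskip
It remains to prove Proposition~\ref{prop:run}. Fix $\lambda=(\eta,k)$, with $\eta:A^*\to G$, and let
\[
m=\begin{cases}0&\text{if }\Cs=\Gs,\\ |Q|^5&\text{if }\Cs=\Gs^+,\end{cases}
\qquad\qquad d=(|A|+1)^m\,|Q|\,|G|.
\]
The word $w$ is obtained from $u$ by erasing loops, each of which replaces a factor $bxb$ by $b$.

\begin{lemma}\label{lem:erase}
If $q\run{u}r$, then there are $n<d$, a factorization $u=u_0a_1u_1\cdots a_nu_n$ with $a_i\in A$, and a word $w=b_0a_1b_1\cdots a_nb_n$ such that $q\run{w}r$ and each index $i$ is of one of two types:
\begin{itemize}
\item[(a)] $u_i=b_i$ and $|b_i|\leq m$;
\item[(b)] $u_i=b_ix_ib_i$, where $|b_i|=m$ and $b_ix_i\in N_\eta$.
\end{itemize}
In particular, $\eta(w)=\eta(u)$.
\end{lemma}

\begin{proof}
Dividing $|u|$ by $m+1$, cut $u$ into \emph{blocks} separated by single letters, all of length $m$ except the last, which has length at most $m$. (If $m=0$, the blocks are empty.) Fix a run from $q$ to $r$ labeled by $u$. The \emph{color} of a block consists of the word it spells, the state of the run just before it, and the image under $\eta$ of the prefix of $u$ preceding it. There are at most $d$ colors.

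Group the blocks into segments from left to right: a segment starts at the first block not yet used, and ends at the last block of the same color. The color that starts a segment never occurs after it, so the number $n+1$ of segments is at most $d$. Let $u_i$ be the factor spanned by the $i$-th segment, $b_i$ its first block, and $a_i$ the letter before it. A segment with a single block is of type~(a). Otherwise, $u_i=b_ix_ib_i$ with $|b_i|=m$, and the two copies of $b_i$ have the same color. Hence the run is in the same state before and after $b_ix_i$. Moreover $g\,\eta(b_ix_i)=g$ for some $g\in G$, so $b_ix_i\in N_\eta$. Removing these loops from the run leaves a run labeled by $w$.
\end{proof}

The next lemma shows that one jump accounts for one erased loop.

\begin{lemma}\label{lem:jump}
Let $|b|=m$, $bx\in N_\eta$ and $x\sim_\lambda y$. If $p\run{b}p'$, $s\run{byb}s'$ and $q\run{bxb}q'$, then $\Bs_{J_\lambda}$ has a run labeled by $b$ from $(p,s,q)$ to $(p',s',q')$.
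\end{lemma}

\begin{proof}
The three given runs contain five runs labeled by $b$, one for each displayed copy. We claim that $b$ has a factorization $b'b''$ such that some $z\in Z$ loops at the five states they reach after $b'$. If $\Cs=\Gs$, take $b'=b''=z=\eps$. Otherwise, reading $b$ along the five runs in parallel gives $|Q|^5+1$ tuples in $Q^5$, two of which coincide. Let $b'$ be the prefix leading to the first of them and $z$ the nonempty factor between them. This proves the claim. We name the five states as follows:
\[
p\run{b'}p_1\run{b''}p',\qquad
s\run{b'}s_1\run{b''yb'}t_1\run{b''}s',\qquad
q\run{b'}q_1\run{b''xb'}r_1\run{b''}q'.
\]
By Lemma~\ref{lem:basic}, $b''yb'\sim_\lambda b''xb'$. Both words lie in $N_\eta$, because $\eta(b''xb')$ is conjugate to $\eta(bx)=1_G$. Hence $(s_1,t_1,q_1,r_1)\in J_\lambda$, and $\Bs_{J_\lambda}$ has the run
\[
(p,s,q)\run{b'}(p_1,s_1,q_1)\run{\eps}(p_1,t_1,r_1)\run{b''}(p',s',q').\qedhere
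\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
Let $k'$ be given by Proposition~\ref{prop:common} for $\lambda$ and $\ell=(2m+1)d$. Suppose that $q\run{u}r$, $s\run{v}t$ and $u\sim_{\eta,k'}v$. Apply Lemma~\ref{lem:erase} to $u$, obtaining $w=b_0a_1b_1\cdots a_nb_n$ with $q\run{w}r$ and $\eta(w)=\eta(u)$. If $\Cs=\Gs$, then all $b_i$ are empty, and we regard every index as being of type~(b), with $x_i=u_i$.

Mark in $u$ the letters $a_i$ and all letters of the displayed copies of the $b_i$. This makes at most $\ell$ marks. If $\Cs=\Gs$, the gaps are exactly the words $x_i$. If $\Cs=\Gs^+$, they are the words $x_i$ together with empty gaps, and the $\equiv_\eta$-class of an empty gap is $\{\eps\}$. Applying Proposition~\ref{prop:common} to the monomial defined by this marking therefore gives
\[
u=u'_0a_1u'_1\cdots a_nu'_n\qquad\text{and}\qquad v=v_0a_1v_1\cdots a_nv_n,
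\]
where $u'_i=v_i=b_i$ for type~(a), while for type~(b),
\[
u'_i=b_ix'_ib_i,\qquad v_i=b_iy_ib_i,\qquad x'_i\sim_\lambda y_i,\qquad x'_i\equiv_\eta x_i.
\]
The last relation implies $b_ix'_i\in N_\eta$.

Now follow a run $q\run{w}r$ on the first track, a run $s\run{v}t$ on the second and a run $q\run{u}r$ on the third. The letters $a_i$ and the factors of type~(a) are read by the three tracks together. For an index of type~(b), the three runs read $b_i$, $b_iy_ib_i$ and $b_ix'_ib_i$, and Lemma~\ref{lem:jump} merges them into a run of $\Bs_{J_\lambda}$ labeled by $b_i$. Altogether, $w$ labels a run of $\Bs_{J_\lambda}$ from $(q,s,q)$ to $(r,t,r)$.
\end{proof}

\begin{remark}
Like the proof in~\cite{PZ22}, this one builds separators in $\BPol(\Cs)$ from separators in $\Gs$. Let $(S_i)$ be as in the proof of Corollary~\ref{cor:red}, and suppose that $J_{\eta,k}\subseteq S_i$, which holds at any scale for $i=0$. Refine $\eta$ so that it recognizes a $\Gs$-separator of $\{\eps\}$ from $W_{S_i}(\sigma)$ for each $\sigma$ admitting one. Proposition~\ref{prop:run} then gives an explicit $k'$ with $J_{\eta,k'}\subseteq S_{i+1}$. After at most $|Q|^4$ rounds, we have a scale $\lambda=(\eta,k)$ with $J_\lambda=J$. For the corresponding $k'$, the union of the $\sim_{\eta,k'}$-classes meeting the first input language is a separator whenever one exists.
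\end{remark}

\section{Conclusion}

We have derived the reductions from $\BPol(\Gs)$- and $\BPol(\Gs^+)$-separation to $\Gs$-separation by a single argument on words and runs. The group hypothesis serves three purposes in it: every word has a power in the kernel, a factor that leaves the image of a prefix unchanged lies in the kernel, and the kernel is closed under cyclic shifts.

The proof also slightly simplifies the operator. The first part uses only the condition on $W_S(q,r,s,t)$ in the definition of $\tau$, so dropping the symmetric condition leaves the greatest fixpoint unchanged. On the other hand, we have made no attempt to keep the separators small, and it would be interesting to know how far the bound $k'$ can be lowered.

\end{document}
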